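\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the phase transition from $\exp(n^{1/2})$ to
$\exp(n^{2/3})$ for banded plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Hwang and Kang determined the logarithmic asymptotics of the
number of banded plane partitions of size $n$ and width $m$, uniformly
as $m\to\infty$. We give a short real-variable proof of their theorem,
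which compares a sum with an integral and applies Chebyshev's
inequality once. It treats all widths together and gives the optimal
relative error $O(m^{-1}+n^{-1/3})$. As a complement, we also shorten
the derivation of their precise asymptotic formulas in the three
phases.
\end{abstract}

\section{Introduction}

The logarithm of the number of partitions of $n$ grows like
$\pi\sqrt{2n/3}$, by the work of Hardy and Ramanujan
\cite{HR1917,HR1918}. For plane partitions it grows like
$3\zeta(3)^{1/3}(n/2)^{2/3}$, by that of Wright \cite{Wright}. Fang,
Hwang and Kang \cite{FHK} showed that one passes continuously from the
first order of growth to the second by confining a plane partition to
a diagonal band and letting the band widen. The purpose of this paper
is to prove their theorem by elementary means.

A \emph{banded plane partition} (BPP) of width $m$ and size $n$ is an
array of nonnegative integers with sum $n$, indexed by the pairs
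$(i,j)$ with $0\le j\le i<j+m$, and weakly decreasing in each index.
Let $G_{n,m}$ be their number. Our starting point, as in \cite{FHK}, is
the product formula of Han and Xiong \cite[Theorem~1.1]{HX}:
\begin{equation}\label{eq:HX}
  G_m(z):=\sum_{n\ge0}G_{n,m}z^n
  =\prod_{k\ge1}\frac1{1-z^k}\;
   \prod_{k\ge0}\,\prod_{1\le h<j<m}\frac1{1-z^{2mk+h+j}}.
\end{equation}
For fixed $m$, Han and Xiong deduced an asymptotic formula for
$G_{n,m}$. At the other extreme $m\ge n$, BPPs are equinumerous with
column-strict plane partitions, which Gordon and Houten \cite{GH} had
counted asymptotically. These two results give, respectively,
\begin{equation}\label{eq:ends}
  \log G_{n,m}\sim\pi\sqrt{\frac{m^2+m+2}{6m}\,n},\qquad
  \log G_{n,n}=\frac{3\zeta(3)^{1/3}}2\,n^{2/3}
  +\frac{\pi^2n^{1/3}}{24\zeta(3)^{1/3}}+O(\log n).
\end{equation}
The transition between them is described in terms of the functions
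\[
  \eta_j(x):=\sum_{\ell\ge1}\frac1{\ell^{2j-1}(e^{\ell x}+1)}
  \qquad(x>0).
\]

\begin{thm}\label{thm:main}
Put $\alpha:=mn^{-1/3}$. The equation
\begin{equation}\label{eq:r}
  r^3-\zeta(3)+2\eta_2(\alpha r)-\alpha r\eta_2'(\alpha r)=0
\end{equation}
has a unique root $r=r(\alpha)>0$, and, uniformly for all $n,m\ge1$,
\begin{equation}\label{eq:main}
  \frac{\log G_{n,m}}{n^{2/3}}
  =G(\alpha)\bigl(1+O(m^{-1}+n^{-1/3})\bigr),
  \quad\text{where}\quad
  G(\alpha):=r+\frac{\zeta(3)-2\eta_2(\alpha r)}{2r^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:limits}
  G(\alpha)\sim\frac{\pi}{\sqrt6}\sqrt\alpha\quad(\alpha\to0),
  \qquad
  G(\alpha)\to\frac32\,\zeta(3)^{1/3}\quad(\alpha\to\infty).
\end{equation}
\end{thm}

This is \cite[Theorem~1.1]{FHK}, where the relative error is stated as
$o(1)$ for $n,m\to\infty$. By \eqref{eq:ends}, neither term of the
error in \eqref{eq:main} can be improved.

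The proof in \cite{FHK}, the only earlier one known to us, begins with
an exact transformation formula for $G_m(e^{-t})$, obtained from
Mellin transforms and the functional equation of the Hurwitz zeta
function. The terms of that formula are expanded for large $m$, the
function $G_m$ is bounded on a circle, and a saddle-point
approximation is evaluated in three ranges of $m$.

Our proof uses only \eqref{eq:HX} and real $t>0$. The exponents in
\eqref{eq:HX} lie within $1$ of a triangular wave, and replacing them
by this wave changes $\log G_m(e^{-t})$ by $O(1/t)$. Chebyshev's
inequality then isolates one coefficient at a cost of $O(1+1/t)$. Both
losses are small relative to the main term \emph{for every} $t>0$. We
therefore never have to locate a saddle point or to separate the
phases.

The tools are classical. Logarithmic asymptotics were deduced from
real values of a generating function already in \cite{HR1917}, and
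Odlyzko \cite{Odlyzko} gave general explicit bounds of this kind. Our
lower bound is Cram\'er's exponential change of measure; for its use
with partitions see \cite{GSE} and, recently, \cite{GVZZ}. Another
elementary approach to logarithmic asymptotics is the induction of
Erd\H{o}s \cite{Erdos}, applied to unrestricted plane partitions by
Cohen Antonir and Shapira \cite{CS}. The generating function of the
triangular wave occurs in \cite[Section~4.3]{FHK}, where it serves to
bound $G_m$ away from the saddle point. Here the wave supplies the
main term.

Sections~\ref{sec:gf} and \ref{sec:proof} contain the whole proof of
Theorem~\ref{thm:main}. The later sections are complements, which show
that the finer results of \cite{FHK} also have short proofs. We obtain
the uniform saddle-point approximation in Section~\ref{sec:saddle},
the formulas for the three phases in Section~\ref{sec:phases}, and the
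analogue of Theorem~\ref{thm:main} for $m$-rowed plane partitions in
Section~\ref{sec:rowed}.

\textbf{Notations.} The constants implied by $O$ and $\asymp$, and the
positive constants $c$ and $C$, never depend on $n$, $m$ or $t$. We
write $w:=\min\{m,n^{1/3}\}$, and $d(x)$ for the distance from $x$ to
the nearest multiple of $2m$.

\section{Asymptotics of $\log G_m(e^{-t})$}\label{sec:gf}

For $1\le s\le m$, there are $\lfloor(s-1)/2\rfloor$ pairs
$1\le h<j<m$ with $h+j=s$. The map $(h,j)\mapsto(m-j,m-h)$ shows that
there are equally many with $h+j=2m-s$. Hence \eqref{eq:HX} reads
\begin{equation}\label{eq:b}
  G_m(z)=\prod_{k\ge1}(1-z^k)^{-b_k},\qquad
  b_k=\max\{1,\lceil d(k)/2\rceil\}.
\end{equation}
In particular, $1\le b_k\le\min\{k,m\}$ and $0\le b_k-d(k)/2\le1$. For
$t>0$ we compare
\[
  f(t):=\log G_m(e^{-t})
  =\sum_{\ell\ge1}\frac1\ell\sum_{k\ge1}b_ke^{-k\ell t}
  \quad\text{with}\quad
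  F(t):=\sum_{\ell\ge1}\frac1\ell
  \int_0^\infty\frac{d(x)}2\,e^{-x\ell t}\dd x.
\]
The function $F$ is strictly convex, being a positive mixture of
exponentials. Since $d'(x)=(-1)^j$ for $jm<x<(j+1)m$, integration by
parts gives
\[
  \int_0^\infty d(x)e^{-xu}\dd x
  =\frac{1-e^{-mu}}{u^2}\sum_{j\ge0}(-1)^je^{-jmu}
  =\frac{\tanh(mu/2)}{u^2}\qquad(u>0).
\]
Therefore
\begin{equation}\label{eq:F}
  F(t)=\frac{\Phi(mt)}{t^2},\quad\text{where}\quad
  \Phi(x):=\sum_{\ell\ge1}\frac{\tanh(\ell x/2)}{2\ell^3}
  =\frac{\zeta(3)}2-\eta_2(x).
\end{equation}

\begin{lem}\label{lem:gf}
Uniformly for $t>0$ and $m\ge1$,
\[
  f(t)=F(t)+O(1/t),\qquad f'(t)=O(t^{-3}),\qquad f''(t)=O(t^{-4}).
\]
\end{lem}
\begin{proof}
Let $u>0$ and $g(x):=\frac12d(x)e^{-xu}$, so that
$|g'(x)|\le\frac12(1+xu)e^{-xu}$. As $g(k)$ differs from
$\int_{k-1}^kg$ by at most $\int_{k-1}^k|g'|$, we have
\[
  \biggl|\sum_{k\ge1}b_ke^{-ku}-\int_0^\infty g(x)\dd x\biggr|
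  \le\sum_{k\ge1}e^{-ku}+\int_0^\infty|g'(x)|\dd x\le\frac2u.
\]
Take $u=\ell t$, divide by $\ell$ and sum over $\ell$. This gives
$|f(t)-F(t)|\le2\zeta(2)/t$.

For fixed $i\ge0$ we have $\sum_{k\ge1}k^ie^{-ku}=O(u^{-i-1})$, because
$k^ie^{-ku/2}=O(u^{-i})$ and $\sum_{k\ge1}e^{-ku/2}\le2/u$. So
$b_k\le k$ gives, for fixed $j\ge1$,
\begin{equation}\label{eq:deriv}
  |f^{(j)}(t)|=\sum_{\ell\ge1}\ell^{j-1}\sum_{k\ge1}b_kk^je^{-k\ell t}
  =O(t^{-j-2}).
\end{equation}
The cases $j=1,2$ complete the proof.
\end{proof}

\section{Asymptotics of $\log G_{n,m}$: proof of
Theorem~\ref{thm:main}}\label{sec:proof}

Let $A(t):=nt+F(t)$. We show that $\log G_{n,m}$ is close to the
minimum of $A$.

\begin{lem}\label{lem:bounds}
Let $n,m\ge1$. Then
\begin{align}
  \log G_{n,m}&\le A(t)+C/t &&\text{for every }t>0,\label{eq:upper}\\
  \log G_{n,m}&\ge A(t)-C(1+1/t) &&\text{for some }t>0.\label{eq:lower}
\end{align}
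\end{lem}
\begin{proof}
For $t>0$, let $X$ be a random variable with
\[
  \mathbb P(X=k)=G_{k,m}e^{-kt-f(t)}\qquad(k\ge0).
\]
The inequality $\mathbb P(X=n)\le1$ and Lemma~\ref{lem:gf} give
\eqref{eq:upper}.

The mean of $X$ is $\mu=-f'(t)=O(t^{-3})$, and its standard deviation
is $\sigma=\sqrt{f''(t)}=O(t^{-2})$. Thus the continuous function
$\mu+2\sigma$ tends to $0$ as $t\to\infty$. It tends to $\infty$ as
$t\to0$, since $\mu\ge\sum_{k\ge1}e^{-kt}$. Choose $t$ with
$\mu+2\sigma=n$.

The numbers $G_{k,m}$ are nondecreasing in $k$, because the product
\eqref{eq:HX} contains the factor $1/(1-z)$. By Chebyshev's inequality,
\[
  \frac34\le\mathbb P(n-4\sigma\le X\le n)
  \le G_{n,m}e^{-f(t)}\sum_{k\ge n-4\sigma}e^{-kt}
  \le G_{n,m}e^{-nt-f(t)}\,\frac{e^{4\sigma t}}{1-e^{-t}}.
\]
Here $\sigma t=O(1/t)$ and $(1-e^{-t})^{-1}\le1+1/t\le e^{1/t}$. Taking
logarithms and replacing $f$ by $F$, we obtain \eqref{eq:lower}.
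\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $w=\min\{m,n^{1/3}\}$. The first term of the series in
\eqref{eq:F} gives $\Phi(x)\ge\frac15\min\{x,1\}$, so $F(t)\ge w/(5t)$
if $t\le1/w$. If $t\ge1/w$, then $nt\ge w^3t\ge w/t$. Hence, for all
$t>0$,
\begin{equation}\label{eq:A}
  A(t)\ge\max\Bigl\{nt,\frac w{5t}\Bigr\}
  \ge\sqrt{\frac{nw}5}\ge\frac w5.
\end{equation}
In particular, the strictly convex function $A$ tends to $\infty$ at
both ends of $(0,\infty)$. So it has a unique critical point $\rho$,
where it attains its minimum.

By \eqref{eq:A}, $1+1/t\le10A(t)/w$ for all $t>0$. Apply
\eqref{eq:upper} at $\rho$, and use $A(t)\ge A(\rho)$ in
\eqref{eq:lower}. This gives
\[
  \Bigl(1-\frac{10C}w\Bigr)A(\rho)\le\log G_{n,m}
  \le\Bigl(1+\frac{10C}w\Bigr)A(\rho),
\]
the left inequality being trivial if $w\le10C$. Now
\[
  A(rn^{-1/3})=n^{2/3}\Bigl(r+\frac{\Phi(\alpha r)}{r^2}\Bigr),
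\]
and the derivative of $r+\Phi(\alpha r)/r^2$ is $r^{-3}$ times the
left side of \eqref{eq:r}. So $r=\rho n^{1/3}$ is the unique positive
root of \eqref{eq:r}, and $A(\rho)=n^{2/3}G(\alpha)$. This proves
\eqref{eq:main}.

For \eqref{eq:limits}, write
\[
  G(\alpha)=\min_{s>0}\Bigl(s+\frac{\Phi(\alpha s)}{s^2}\Bigr),\qquad
  \frac{G(\alpha)}{\sqrt\alpha}
  =\min_{s>0}\Bigl(s+\frac{\Phi(\alpha^{3/2}s)}{\alpha^{3/2}s^2}\Bigr).
\]
By dominated convergence in \eqref{eq:F}, the first function of $s$
tends to $s+\zeta(3)/(2s^2)$ as $\alpha\to\infty$, and the second
tends to $s+\pi^2/(24s)$ as $\alpha\to0$. The functions are convex and
their limits tend to $\infty$ at both ends, so the minima converge as
well. The limiting minima are $\frac32\zeta(3)^{1/3}$ and $\pi/\sqrt6$.
\end{proof}

\section{The uniform saddle-point approximation}\label{sec:saddle}

We turn to the complements, starting with the following result of
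\cite[Theorem~4.1]{FHK}.

\begin{thm}\label{thm:saddle}
Let $\tau>0$ solve $f'(\tau)=-n$. As $n\to\infty$, uniformly for
$m\ge1$,
\[
  G_{n,m}=\frac{e^{n\tau+f(\tau)}}{\sqrt{2\pi f''(\tau)}}
  \Bigl(1+O\Bigl(\frac1{\tau^2f''(\tau)}\Bigr)\Bigr).
\]
\end{thm}

The case analysis of \cite[Section~4.3]{FHK} can be replaced by the
pigeonhole argument below. Put $N(t):=\min\{m/t,1/t^2\}$.

\begin{lem}\label{lem:decay}
For $0<t\le1$ and $0<|\theta|\le\pi$, we have
$f(t)-\Re f(t+i\theta)\ge cN(t)\min\{1,\theta^2/t^2\}$.
\end{lem}
\begin{proof}
Let $K:=\lfloor1/t\rfloor$ and $M:=\min\{m,K\}$, so that $KM\ge N(t)/4$.
Call an integer $k\in[1,2K]$ \emph{light} if $b_k<M/60$, and
\emph{heavy} otherwise. If $k$ is light, then $M>60$ and $d(k)<M/30$.
So there are at most $(K/m+2)M/12\le K/4$ light integers.

Let $h:=\min\{K,\lfloor\pi/|\theta|\rfloor\}$. For at least $K/2$
integers $k\in[1,K]$, both $k$ and $k+h$ are heavy. The numbers
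$s_k:=1-\cos k\theta=\frac12|1-e^{ik\theta}|^2$ satisfy
$s_h\le2s_k+2s_{k+h}$. Summing over these $k$ gives
$\sum_{k\text{ heavy}}s_k\ge Ks_h/8$, whence
\[
  f(t)-\Re f(t+i\theta)\ge\sum_{k\text{ heavy}}b_ke^{-kt}s_k
  \ge\frac{KM}{480e^2}\,s_h.
\]
Finally, $\min\{K|\theta|,\pi/2\}\le h|\theta|\le\pi$, so
$s_h\ge2(h\theta/\pi)^2\ge c\min\{1,\theta^2/t^2\}$.
\end{proof}

Use $b_k\le\min\{k,m\}$ in \eqref{eq:deriv}, and let $\theta\to0$ in
the lemma. For $0<t\le1$ and fixed $j\ge1$, this gives
\begin{equation}\label{eq:orders}
  |f^{(j)}(t+i\theta)|\le|f^{(j)}(t)|=O(N(t)t^{-j}),\qquad
  f''(t)\asymp N(t)t^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Since $n=O(\tau^{-3})$, we have $\tau\to0$ and
$N:=N(\tau)\ge1/\tau\to\infty$. Let
$\sigma:=\sqrt{f''(\tau)}\asymp\sqrt N/\tau$. By Cauchy's formula,
\[
  G_{n,m}=\frac{e^{n\tau+f(\tau)}}{2\pi\sigma}
  \int_{-\pi\sigma}^{\pi\sigma}
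  e^{f(\tau+ix/\sigma)-f(\tau)+inx/\sigma}\dd x.
\]
By Lemma~\ref{lem:decay}, the range $|x|>N^{1/6}$ contributes
$O(N^{3/2}e^{-cN^{1/3}})$ to the integral. For $|x|\le N^{1/6}$,
Taylor's formula and \eqref{eq:orders} show that the integrand is
\[
  e^{-x^2/2}\Bigl(1-\frac{if'''(\tau)}{6\sigma^3}\,x^3
  +O\Bigl(\frac{x^4+x^6}N\Bigr)\Bigr).
\]
The odd term integrates to zero, so the integral is
$\sqrt{2\pi}+O(1/N)$.
\end{proof}

\section{Phase transitions}\label{sec:phases}

We now evaluate Theorem~\ref{thm:saddle} explicitly, recovering the
asymptotic formulas of \cite[Section~5]{FHK}. It helps that
$n\tau+f(\tau)$ is the minimum of $nt+f(t)$: an approximation to $f$
near $\tau$ passes to this minimum with the same error.

Since $d(k)\equiv k\pmod2$, we can rewrite \eqref{eq:b} as
\begin{equation}\label{eq:b-exact}
  b_k=\tfrac12d(k)+\tfrac12\mathbf 1_{k\text{ odd}}+\mathbf 1_{2m\mid k}.
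\end{equation}
Let $p(v):=-\sum_{k\ge1}\log(1-e^{-kv})$ and $B_2(a):=a^2-a+\frac16$. In
this section we use three classical formulas, none of which involves
$m$. For $v>0$, $q:=e^{-4\pi^2/v}$ and $0<a<1$,
\begin{gather}
  p(v)=\frac{\pi^2}{6v}+\frac12\log\frac v{2\pi}-\frac v{24}
  +p\Bigl(\frac{4\pi^2}v\Bigr),\label{eq:eta}\\
  \prod_{k\in\mathbb Z}\bigl(1-e^{-|k+a|v}\bigr)
  =2\sin(\pi a)\,e^{-\pi^2/(3v)+vB_2(a)/2}
  \prod_{j\ge1}\bigl|1-e^{2\pi ia}q^j\bigr|^2,\label{eq:theta}\\
  -\sum_{k\ge1}k\log(1-e^{-kv})
  =\frac{\zeta(3)}{v^2}+\frac{\log v}{12}+\zeta'(-1)+O(v)
  \qquad(v\le1).\label{eq:macmahon}
\end{gather}
The first two are the transformation laws of Dedekind's eta function
and of its quotient with Jacobi's $\vartheta_1$; see \cite{HR1918} and
\cite[Chapter~XXI]{WW}. The third is the expansion of MacMahon's
function that underlies \cite{Wright}.

\subsection{Subcritical phase}

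Following \cite{FHK}, let
\[
  \varpi_m:=\frac{\pi^2(m^2+m+2)}{24m},\quad
  \phi_m:=\frac{m^3-7m+2}{96},\quad
  g_m:=\biggl(2\pi\prod_{1\le h<j<m}
  2\sin\frac{(h+j)\pi}{2m}\biggr)^{-1/2}.
\]
This $g_m$ agrees with the product of Gamma values used there, by the
reflection formula.

\begin{lem}\label{lem:exact}
Let $\hat b_\ell:=\sum_{s=1}^{2m}b_s\cos(\pi s\ell/m)$. For $t>0$ and
$y:=2\pi^2/(mt)$,
\[
  f(t)=\frac{\varpi_m}t+\phi_mt+\frac{\log t}2+\log g_m+R(t),\qquad
  R(t):=\sum_{\ell\ge1}\frac{\hat b_\ell}{\ell(e^{\ell y}-1)}.
\]
\end{lem}
\begin{proof}
Take $v=2mt$ and $a=s/(2m)$ in \eqref{eq:theta}, multiply the logarithm
by $-b_s/2$, sum over $1\le s<2m$, and add \eqref{eq:eta}. Since $b_k$
has period $2m$, $b_s=b_{2m-s}$ and $b_{2m}=1$, the left side is $f(t)$.
On the right, the terms containing $q=e^{-y}$ add up to $R(t)$. The
constant term is $\log g_m$, because
$\prod_{s=1}^{2m-1}2\sin\frac{s\pi}{2m}=2m$. By \eqref{eq:b-exact}, the
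coefficients of $1/t$ and $t$ are
\[
  \frac{\pi^2}{12m}\sum_{s=1}^{2m}b_s=\varpi_m,\qquad
  -\frac m2\sum_{s=1}^{2m}b_sB_2\Bigl(\frac s{2m}\Bigr)
  =\frac m2\Bigl(\frac{m^2+1}{48}+\frac1{24m}-\frac16\Bigr)=\phi_m.
  \qedhere
\]
\end{proof}

\begin{rmk}
The lemma extends analytically to $\Re t>0$ and is a form of
\cite[Theorem~1.2]{FHK}. Indeed, \eqref{eq:b-exact} and the formula for
the Fej\'er kernel give
\[
  \hat b_\ell=\mathbf 1_{2\mid\ell}-\frac m2\,\mathbf 1_{m\mid\ell}
  +\frac{m(m+2)}2\,\mathbf 1_{2m\mid\ell}
  -\frac{\cos(\pi\ell/m)}{1-\cos(\pi\ell/m)}\,
  \mathbf 1_{\ell\text{ odd}}.
\]
The first three terms produce the factor $K_m$ of that theorem. The
last produces $L_m$, whose outer sum should run over $1\le\ell\le m$.
\end{rmk}

\begin{prop}
If $n\to\infty$ and
$1\le m\le6\pi^{2/3}n^{1/3}(\log n-\log\log n)^{-2/3}$, then
\[
  G_{n,m}\sim\frac{g_m\sqrt{\varpi_m}}{2\sqrt\pi\,n}\,
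  e^{2\sqrt{\varpi_m(n+\phi_m)}}.
\]
\end{prop}
\begin{proof}
Let $t_0:=\sqrt{\varpi_m/(n+\phi_m)}$. In the given range
$\phi_m=o(n)$ and
\[
  y_0:=\frac{2\pi^2}{mt_0}\ge4\sqrt6\,\pi\sqrt{\frac{n-1}{(m+1)^3}}
  \ge\frac23(\log n-\log\log n)-o(1),
\]
so $m^2e^{-y_0}\to0$. On the interval $|t/t_0-1|\le4/y_0$ we have
$y=y_0+O(1)$. As $\hat b_\ell=O(m^2)$, it follows that
$t^jR^{(j)}(t)=O(m^2y_0^je^{-y_0})$ there for $j=0,1,2$. At the two
endpoints,
\[
  t(n+f'(t))=\pm\frac{m^2+m+2}6+\frac12+o(m^2).
\]
These values have opposite signs, so the interval contains $\tau$.
Minimizing over it gives
\[
  n\tau+f(\tau)=2\sqrt{\varpi_m(n+\phi_m)}+\tfrac12\log t_0+\log g_m+o(1).
\]
The bound on $R''$ also gives $f''(\tau)\sim2\varpi_m/t_0^3$. Now apply
Theorem~\ref{thm:saddle}.
\end{proof}

\subsection{Critical and supercritical phases}

Define $\psi(x):=p(2x)+\eta_1(x)/12$ and
$D(x):=6\Phi(x)-4x\Phi'(x)+x^2\Phi''(x)$, so that $F''(t)=D(mt)/t^4$.
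Termwise differentiation of $\eta_1$ and of
$p(x)=\sum_{\ell\ge1}\ell^{-1}(e^{\ell x}-1)^{-1}$ shows that
$\psi'(x)=O(x^{-2})$ for all $x>0$.

\begin{lem}\label{lem:expansion}
Uniformly for $0<t\le1$ and $m\ge1$,
\[
  f(t)=F(t)+\frac{\pi^2}{24t}+\frac{\log t}{24}+\frac{\zeta'(-1)}2
  -\frac{\log2}4+\psi(mt)+O(t+m^{-2}).
\]
\end{lem}
\begin{proof}
Let $\kappa(u):=\sum_{k\ge1}ke^{-ku}=(2\sinh\frac u2)^{-2}$. Summation by
parts gives $\sum_{k\ge1}d(k)e^{-ku}=\kappa(u)\tanh(mu/2)$. So, by
\eqref{eq:b-exact},
\[
  f(t)=\frac12\sum_{\ell\ge1}\frac{\kappa(\ell t)}\ell
  -\sum_{\ell\ge1}\frac{\kappa(\ell t)}{\ell(e^{\ell mt}+1)}
  +\frac{p(t)-p(2t)}2+p(2mt).
\]
The first sum is given by \eqref{eq:macmahon}. Since
$\kappa(u)=u^{-2}-\frac1{12}+O(u^2)$ for all $u>0$, the second is
$\eta_2(mt)/t^2-\eta_1(mt)/12+O(m^{-2})$. Finally, \eqref{eq:eta} gives
$p(t)-p(2t)=\pi^2/(12t)-\frac12\log2+O(t)$.
\end{proof}

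The next formula is that of \cite[Proposition~5.5]{FHK}, in view of
the identity $\eta_1(x)=p(x)-2p(2x)$.

\begin{prop}\label{prop:critical}
Let $\alpha$ and $r$ be as in Theorem~\ref{thm:main}. As $n\to\infty$,
uniformly for $m\ge n^{1/5}$,
\[
  G_{n,m}=\gamma(\alpha)\,n^{-49/72}
  \exp\Bigl(G(\alpha)n^{2/3}+\frac{\pi^2}{24r}\,n^{1/3}\Bigr)
  \Bigl(1+O\bigl(n^{-1/3}(1+\alpha^{-5/2})\bigr)\Bigr),
\]
where
\[
  \gamma(\alpha):=\frac{r^{49/24}}{2^{3/4}\sqrt{\pi D(\alpha r)}}
  \exp\Bigl(\frac{\zeta'(-1)}2+\psi(\alpha r)
  -\frac{\pi^4}{1152D(\alpha r)}\Bigr).
\]
\end{prop}
\begin{proof}
Recall that $\rho=rn^{-1/3}$ minimizes $A$. As $\Phi(x)=O(\min\{x,1\})$,
we have $A(\rho)\le A(\sqrt{w/n})=O(\sqrt{nw})$. Then \eqref{eq:A} gives
$\rho\asymp\sqrt{w/n}$, and so $N(\rho)\asymp w/\rho$. Put
\[
  \delta:=\frac1{\rho w^2}\asymp n^{-1/3}(1+\alpha^{-5/2}),
\]
and note that $w\to\infty$, $\rho=O(1/w)$, $1/w=O(\delta)$ and
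$\delta=O(1)$.

The comparison in Lemma~\ref{lem:gf}, applied to $x^jg(x)$, gives
$f^{(j)}(t)=F^{(j)}(t)+O(t^{-j-1})$ for fixed $j$. Together with
\eqref{eq:orders}, this shows that $f'',F''\asymp w\rho^{-3}$ and
$f''',F'''=O(w\rho^{-4})$ on $[\rho/2,2\rho]$, while
$n+f'(\rho)=O(\rho^{-2})$. Writing $D=D(\alpha r)$, we conclude that
\[
  D\asymp w\rho,\qquad \tau=\rho\bigl(1+O(1/w)\bigr),\qquad
  f''(\tau)=D\rho^{-4}\bigl(1+O(1/w)\bigr).
\]
For $t=\rho(1+\ve)$ with $\ve=O(1/w)$, Lemma~\ref{lem:expansion} and
Taylor's formula give
\[
  nt+f(t)=A(\rho)+\frac{\pi^2}{24\rho}+\frac{\log\rho}{24}
  +\frac{\zeta'(-1)}2-\frac{\log2}4+\psi(\alpha r)
  +\Bigl(\frac{D\ve^2}{2\rho^2}-\frac{\pi^2\ve}{24\rho}\Bigr)+O(\delta).
\]
The bracket has minimum $-\pi^4/(1152D)$, attained at
$\ve=\pi^2\rho/(24D)=O(1/w)$. This determines $n\tau+f(\tau)$ to within
$O(\delta)$, and Theorem~\ref{thm:saddle} completes the proof.
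\end{proof}

\begin{coro}
Let $r_0:=\zeta(3)^{1/3}$. If $n\to\infty$ and
$r_0\alpha-\frac23\log n\to\infty$, then
\[
  G_{n,m}\sim
  \frac{\zeta(3)^{13/72}e^{\zeta'(-1)/2-\pi^4/(3456\zeta(3))}}
  {2^{3/4}\sqrt{3\pi}}\;n^{-49/72}
  \exp\Bigl(\frac{3r_0}2\,n^{2/3}+\frac{\pi^2}{24r_0}\,n^{1/3}\Bigr).
\]
\end{coro}
\begin{proof}
Here $w=n^{1/3}$, so $r\asymp1$, and \eqref{eq:r} gives
$r=r_0+O(\alpha e^{-\alpha r})$. Hence $\alpha r=\alpha r_0+o(1)$. As
$r_0$ is the critical point of $s+\zeta(3)/(2s^2)$, we also get
$G(\alpha)=\frac32r_0+O(e^{-\alpha r_0})$. By hypothesis,
$n^{2/3}e^{-\alpha r_0}\to0$, and hence
$n^{1/3}\alpha e^{-\alpha r_0}\to0$. Since $D(\alpha r)\to3\zeta(3)$ and
$\psi(\alpha r)\to0$, the result follows from
Proposition~\ref{prop:critical}.
\end{proof}

\section{Phase transitions in $m$-rowed plane partitions}
\label{sec:rowed}

Let $H_{n,m}$ count the plane partitions of $n$ with at most $m$ rows.
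By MacMahon's formula \cite[Chapter~11]{Andrews},
$\sum_nH_{n,m}z^n=\prod_{k\ge1}(1-z^k)^{-\min\{k,m\}}$. The following
result adds an error term to \cite[Theorem~6.1]{FHK}, whose proof is
sketched there.

\begin{thm}
Let $\alpha:=mn^{-1/3}$ and
$\eta(x):=\sum_{\ell\ge1}(1-e^{-\ell x})/\ell^3$. Uniformly for
$n,m\ge1$,
\[
  \frac{\log H_{n,m}}{n^{2/3}}=\bigl(1+O(m^{-1}+n^{-1/3})\bigr)
  \min_{r>0}\Bigl(r+\frac{\eta(\alpha r)}{r^2}\Bigr).
\]
\end{thm}
\begin{proof}
In Sections~\ref{sec:gf} and \ref{sec:proof}, replace $b_k$ by
$\min\{k,m\}$ and $d(x)/2$ by $\min\{x,m\}$. The latter has Laplace
transform $(1-e^{-mu})/u^2$, so $\Phi$ becomes $\eta$. We have
$1\le b_k\le k$, $|g'(x)|\le(1+xu)e^{-xu}$ and
$\eta(x)\ge\frac15\min\{x,1\}$. Hence the proofs of Lemmas~\ref{lem:gf}
and \ref{lem:bounds} and of \eqref{eq:main} apply, with only the
constants changed.
\end{proof}

\end{document}
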